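\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A Model-Independent Analysis of $e^+e^-\to\pi^+\pi^-\pi^0\pi^0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper shows that the quantities sought in isobar fits to
$e^+e^-\to\pi^+\pi^-\pi^0\pi^0$ are fixed by the cross section without an
isobar model. The assumptions are the usual symmetries, the spin-one $\rho$
pole, and analytic continuation in one angular variable. Under an explicit
nondegeneracy condition, the unpolarized differential cross section at one
energy determines the whole amplitude for
$\gamma^*\to\rho^\pm\pi^\mp\pi^0$, up to one constant phase. This includes
the moduli and signed relative phases of all three electromagnetic form
factors of the $\rho$, defined at the complex pole. Closed formulas and an
error bound are given for the form factors. The $a_1\pi$, $\omega\pi$ and
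nonresonant amplitudes drop out of these formulas exactly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An isobar model writes a multi-pion amplitude as a finite sum of resonance
chains with prescribed line shapes. McGowan~\cite{McGowan} constructed eight
such amplitudes for $e^+e^-\to\pi^+\pi^-\pi^0\pi^0$: three for
$\rho^+\rho^-$, four for $a_1\pi$ and one for $\omega\pi$. He proposed
comparing them with data to obtain the form factors of the $\rho$ and the
properties of the $a_1$. The outcome of such a fit depends on the chains
included. Later four-pion currents are more
complete~\cite{CK,Bondar,EU,CKW}, but in the resonance region they are also
models. Freed-isobar fits~\cite{Krinner} release the line shapes and keep a
finite set of waves.

The same limitation affects work on the form factors. Adamu\v{s}\v{c}\'in,
Gakh and Tomasi-Gustafsson~\cite{AGT} showed how to obtain all three from
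an isolated pair of on-shell $\rho$ mesons. Their complete determination
requires a longitudinally polarized beam. BaBar measured the moduli of the
helicity amplitudes at 10.58~GeV~\cite{BaBar}. Fits of the total cross
section give the magnetic moment within vector meson
dominance~\cite{GT,RT}. Field theory defines the form factors differently,
as a residue at the complex $\rho$ pole~\cite{GS,Meissner,Shamanauri}. To my
knowledge, it has not been shown that the four-pion cross section determines
this residue when the other amplitudes are unknown.

This paper derives three results for unpolarized beams at one energy. Each
holds up to one constant phase, under the assumptions of
Section~\ref{sec:method} and a nondegeneracy condition.
\begin{enumerate}
\item The cross section determines the three complex form factors of the
$\rho$, through explicit formulas.
\item It determines all five invariant functions of
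$\gamma^*\to\rho^+\pi^-\pi^0$, including their phase motion in the
$\rho\pi$ masses.
\item In a class of currents that contains the eight amplitudes of
Ref.~\cite{McGowan}, with constant $\rho$ width and free $a_1$ and $\omega$
line shapes, it determines the entire current.
\end{enumerate}
The first two results use no Breit-Wigner formula, narrow-width limit, spin
cut-off or isospin relation.

Several ingredients are old. Extrapolation of a cross section to a pole is
due to Chew and Low~\cite{ChewLow}, and intensities have been continued to
locate complex poles~\cite{Binosi}. Analyticity has long been used against
phase ambiguities in two-body scattering~\cite{Bessis,Bowcock}. Goldberger,
Lewis and Watson obtained phases from intensity correlations~\cite{GLW}.
The closest idea is the amplitude difference method of Bediaga and de
Miranda~\cite{Bediaga}, which reads a phase from two crossing bands in a
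Dalitz plot. That method takes one band to be a Breit-Wigner and neglects
other amplitudes near the crossing. Here the crossing is evaluated at complex
masses, where the other amplitudes disappear exactly. With four pions such
crossings can be reached with every three-pion mass real and fixed, and two
families of them together fix the phase.

\section{The Isobar Model and Its Poles}

Label the pions $\pi^+(p_1)\,\pi^-(p_2)\,\pi^0(p_3)\,\pi^0(p_4)$. Let $m_c$
and $m_0$ be the charged and neutral masses, $q=\sum p_i$, $s=q^2$ and
$s_{ij}=(p_i+p_j)^2$. The value of $s$ is fixed throughout, and $E_i$ are
the center-of-mass energies. Let $J^\mu$ be the four-pion matrix element of
the electromagnetic current. Terms along $q^\mu$ do not affect the cross
section, so equations between currents are understood modulo $q^\mu$.

The only feature of the isobar model kept here is that $J$ has charged
$\rho$ poles in $s_{13}$, $s_{24}$, $s_{14}$ and $s_{23}$, at
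\begin{equation}
s_\rho=M^2-i\gamma,\qquad \gamma>0,\qquad M>m_c+m_0 .
\end{equation}
The position $s_\rho$ and the $\rho\pi\pi$ pole coupling $g$ are taken from
two-pion data. Numerically $M^2\approx0.58$~GeV$^2$ and
$\gamma\approx0.11$~GeV$^2$~\cite{Herren}. The sum over the polarizations of
a decaying $\rho$ replaces its polarization vector by $g\,r_\pm$, up to a
sign, where
\begin{equation}
r_+=p_1-p_3-\delta\,(p_1+p_3),\quad r_-=p_2-p_4-\delta\,(p_2+p_4),\quad
\delta=\frac{m_c^2-m_0^2}{s_\rho}.
\end{equation}
Note that $|\delta|<1$ and that $(p_1+p_3)\cdot r_+=0$ at $s_{13}=s_\rho$.

Define the residue
\begin{equation}
V=\lim_{s_{13}\to s_\rho}(s_{13}-s_\rho)(s_{24}-s_\rho)\,J .
\end{equation}
Since the $\rho$ has spin one, $V$ is linear in $r_+$. Its coefficient is a
parity-even tensor built from $q$, $p_2$ and $p_4$. Therefore
\begin{equation}
\label{eq:V}
V=b_0\,r_+ +\sum_{i,j\in\{2,4\}}b_{ij}\,p_i\,(p_j\cdot r_+),
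\end{equation}
where the five coefficients depend only on $E_2$ and $E_4$, or equivalently
on the two $\rho\pi$ masses. Apart from the factor $g(s_{24}-s_\rho)$, they
are the invariant amplitudes of $\gamma^*\to\rho^+\pi^-\pi^0$. Every chain
that ends in a charged $\rho$ contributes to them.

If also $s_{24}=s_\rho$, then $V$ is the $\gamma^*\rho^+\rho^-$ vertex. In
the convention of Eq.~(2.8) of Ref.~\cite{Meissner}, crossed to the timelike
region and with an overall sign dropped,
\begin{align}
\label{eq:T}
V={}&g^2(p_1+p_3-p_2-p_4)\Bigl[G_1\,r_+\cdot r_-
-\frac{G_3}{2s_\rho}(q\cdot r_+)(q\cdot r_-)\Bigr]\nonumber\\
&+g^2G_2\bigl[r_-(q\cdot r_+)-r_+(q\cdot r_-)\bigr].
\end{align}
This defines the form factors $G_i(s)$. With $\eta=-s/4s_\rho$, the
multipole form factors are $G_M=G_2$, $G_Q=G_1-G_2+(1+\eta)G_3$ and
$G_C=G_1+\frac23\eta G_Q$~\cite{BH}.

\section{Lorentz Invariant Amplitude Method}
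\label{sec:method}

Introduce the vectors
\begin{equation}
Q_1=p_1+p_3-p_2-p_4,\quad Q_2=p_1+p_4-p_2-p_3,\quad Q_3=p_1+p_2-p_3-p_4,
\end{equation}
and the invariants $x=q\cdot Q_1$, $y=q\cdot Q_2$, $z=q\cdot Q_3$. These
three numbers are equivalent to the pion energies. Two more invariants, $w$
and $\nu$, are defined by
\begin{align}
\label{eq:sij}
s_{13}&=w+\nu+x/2, & s_{14}&=w-\nu+y/2, & s_{12}&=(\Sigma-4w+z)/2,\nonumber\\
s_{24}&=w+\nu-x/2, & s_{23}&=w-\nu-y/2, & s_{34}&=(\Sigma-4w-z)/2,
\end{align}
with $\Sigma=s+4m_c^2+4m_0^2$. Call $\xi=(x,y,z,w)$ a \emph{base point}.
When $\nu$ varies at fixed $\xi$, the four three-pion masses stay fixed, as
do $s_{12}$ and $s_{34}$. The propagators of the $a_1$, $\omega$, $f_0$ and
$\rho^0$ are then constants.

By Lorentz invariance and parity, $J=\sum_aJ_a(\xi,\nu)Q_a$. A current will
be identified with its three components. Exchanging the neutral pions sends
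$(Q_1,Q_2,Q_3)$ to $(Q_2,Q_1,Q_3)$ and leaves $J$ unchanged. Exchanging the
charged pions sends them to $(-Q_2,-Q_1,Q_3)$ and reverses the sign of $J$.
Hence
\begin{equation}
\label{eq:sym}
J(\xi,\nu)=B\,J(\xi^B,-\nu)=C\,J(\xi^C,-\nu),
\end{equation}
where
\begin{align}
\xi^B&=(y,x,z,w), & B(J_1,J_2,J_3)&=(J_2,J_1,J_3),\nonumber\\
\xi^C&=(-y,-x,z,w), & C(J_1,J_2,J_3)&=(J_2,J_1,-J_3).
\end{align}

For unpolarized beams along the unit vector $\mathbf n$,
\begin{equation}
d\sigma=\frac{4\pi^2\alpha_{\rm em}^2}{s^2}
\bigl(|\mathbf J|^2-|\mathbf n\cdot\mathbf J|^2\bigr)\,d\Phi_4 ,
\end{equation}
where $d\Phi_4$ includes the factor $1/2$ for identical pions. At fixed
invariants, the average over the orientation of the event gives
$|\mathbf J|^2$. The dependence on orientation then gives
$|\mathbf n\cdot\mathbf J|^2$ for every $\mathbf n$. For noncoplanar events
the cross section is therefore equivalent to the tensor
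\begin{equation}
W=J\odot J^*,\qquad (u\odot v)_{ab}\equiv\tfrac12(u_av_b+u_bv_a).
\end{equation}
At each point, $W$ is unchanged by a phase rotation or a complex conjugation
of $J$. The problem is to remove this freedom.

Base points $(0,0,z,M^2)$ will be called \emph{central}. There $E_1=E_2$ and
$E_3=E_4$. The vectors $\mathbf k=\mathbf p_1-\mathbf p_2$ and
$\mathbf l=\mathbf p_3-\mathbf p_4$ are perpendicular to
$\mathbf p_1+\mathbf p_2$, and
\begin{equation}
|\mathbf k|^2=s_{12}-4m_c^2,\quad |\mathbf l|^2=s_{34}-4m_0^2,\quad
|\mathbf k|^2+|\mathbf l|^2=s-4M^2,\quad
\nu=-\tfrac12\,\mathbf k\cdot\mathbf l .
\end{equation}
Thus $\nu$ measures the angle between the $\pi^+\pi^-$ and $\pi^0\pi^0$
planes. Its physical range is $|\nu|<L=\frac12|\mathbf k||\mathbf l|$. A
central point is physical if $|\mathbf k|^2$ and $|\mathbf l|^2$ are positive
and $\sqrt{s_{12}}+\sqrt{s_{34}}<\sqrt s$. Taking $|\mathbf l|$ small shows
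that an interval of such points exists when
\begin{equation}
\label{eq:window}
2M<\sqrt s<(M^2-m_c^2+m_0^2)/m_0 ,
\end{equation}
roughly from 1.5 to 4.2~GeV.

Remove the four poles by setting
\begin{equation}
K=\Pi J,\qquad
\Pi=(s_{13}-s_\rho)(s_{24}-s_\rho)(s_{14}-s_\rho)(s_{23}-s_\rho).
\end{equation}
The pole in $s_{13}$ lies at $\nu_1(\xi)=s_\rho-w-x/2$. The assumptions of
this paper are:
\begin{itemize}
\item[(A1)] One-photon annihilation describes the reaction, the electron
mass is negligible, and $J$ obeys Lorentz invariance, parity and
Eq.~(\ref{eq:sym}).
\item[(A2)] For all real $\xi$ near some physical central point $\xi_0$, the
function $K(\xi,\nu)$ continues from real $\nu$ near $0$ to a holomorphic
function on a connected open set $\mathcal D$. This set contains $0$ and
$\pm i\gamma$, and is symmetric under $\nu\to-\nu$ and $\nu\to\nu^*$.
\item[(A3)] The residue $V$ at $\nu_1$ has the form (\ref{eq:V}), and the
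form (\ref{eq:T}) when $x=0$. The five coefficients are real-analytic on a
connected open region $\mathcal U$ of the $(E_2,E_4)$ plane that contains
the energies of $\xi_0$.
\end{itemize}
Assumptions (A2) and (A3) express the usual description of a resonance as a
pole with a factorizing residue. They are not derived from QCD here. They
hold in an isobar model whenever the line shapes and barrier factors have no
further singularity along the path of continuation. They also permit
rescattering and infinitely many partial waves, and $\mathcal D$ may bend
around other singularities.

\subsection{Crossing Bands}

For a function of $\nu$, write $F^\sharp(\nu)=F(\nu^*)^*$. The tensor
\begin{equation}
U=K\odot K^\sharp
\end{equation}
is holomorphic on $\mathcal D$ and equals the measured quantity $|\Pi|^2W$
for real $\nu$ near $0$. By the identity theorem, the cross section
determines $U$ on all of $\mathcal D$. At $\nu_1$ the first factor is a
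multiple of $V$. The second factor is also a residue if $\nu_1^*$ is the
position of another $\rho$ pole. This happens on two surfaces through
$\xi_0$.

The \emph{Bose crossing} is the surface $w=M^2-(x+y)/4$. On it
$\nu_1=(y-x)/4-i\gamma$, where $s_{14}=s_\rho^*$ and $s_{23}=s_\rho^*-y$.
Also $-\nu_1(\xi)^*=\nu_1(\xi^B)$. Equation~(\ref{eq:sym}) holds for $K$
throughout $\mathcal D$, so
\begin{equation}
K(\xi,\nu_1)=2i\gamma(2i\gamma-y)\,V(\xi),\qquad
K(\xi,\nu_1^*)=2i\gamma(2i\gamma-x)\,BV(\xi^B).
\end{equation}
The cross section therefore determines
\begin{equation}
\label{eq:XB}
X^B\equiv\frac{U(\xi,\nu_1)}{4\gamma^2(2\gamma-ix)(2\gamma+iy)}
=V(\xi)\odot\bigl[BV(\xi^B)\bigr]^* .
\end{equation}

The \emph{charge crossing} is the surface $w=M^2-(x-y)/4$. On it
$\nu_1=-(x+y)/4-i\gamma$, where $s_{23}=s_\rho^*$ and $s_{14}=s_\rho^*+y$.
Now $-\nu_1(\xi)^*=\nu_1(\xi^C)$, and the same steps give
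\begin{equation}
\label{eq:XC}
X^C\equiv\frac{U(\xi,\nu_1)}{4\gamma^2(2\gamma-ix)(2\gamma-iy)}
=V(\xi)\odot\bigl[CV(\xi^C)\bigr]^* .
\end{equation}
The real energies $E_2,E_3,E_4$ are coordinates on either surface.

One algebraic fact will be needed. Over a field of characteristic zero,
\begin{equation}
\label{eq:factor}
u'\odot v'=u\odot v\ne0\quad\Longrightarrow\quad
(u',v')=(\lambda u,\,v/\lambda)\ \text{ or }\ (\lambda v,\,u/\lambda)
\end{equation}
for some scalar $\lambda$. This is unique factorization of the quadratic
polynomial $(\sum u_at_a)(\sum v_bt_b)$ into linear factors.

\section{Lorentz Invariant Amplitudes from the Cross Section}

The results are now derived mode by mode and are collected in
Table~\ref{tab:results}. Throughout, $J$ and $J'$ satisfy (A1)--(A3) with
the same $s_\rho$, $g$, $\xi_0$, $\mathcal D$ and $\mathcal U$, and they give
the same unpolarized cross section.

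\subsection{The $e^+e^-\to\rho^+\rho^-$ Mode}

At a central point with $\nu=-i\gamma$, one has $s_{13}=s_{24}=s_\rho$ and
$s_{14}=s_{23}=s_\rho^*$. Put $\zeta=z-\delta s$. The identity
$2r_\pm=Q_3-\delta q\pm(Q_2-\delta Q_1)$ gives
\begin{equation}
q\cdot r_\pm=\zeta/2,\qquad r_+-r_-=Q_2-\delta Q_1 .
\end{equation}
Direct expansion gives
\begin{align}
r_+\cdot r_-&=\tfrac12(s_{12}+s_{34}-s_{14}-s_{23})
-\delta(z-2\delta s_\rho)+\delta^2(s/2-s_\rho)=\kappa-\delta\zeta,\\
\kappa&\equiv\Sigma/2-3M^2-i\gamma+\delta^2(s_\rho-s/2).
\end{align}
The constant $\kappa$ is never zero, because
${\rm Im}\,\kappa=-\gamma\,(1-|\delta|^2+|\delta|^2sM^2/|s_\rho|^2)<0$.
Equation~(\ref{eq:T}) becomes $V=\alpha Q_1+\beta Q_2$, with
\begin{equation}
\label{eq:ab}
\beta=-\tfrac12g^2G_2\,\zeta,\qquad
\alpha+\delta\beta=g^2\Bigl[G_1(\kappa-\delta\zeta)
-\frac{G_3}{8s_\rho}\zeta^2\Bigr].
\end{equation}
Write $X(z)$ for $X^B$ at a central point. Since $\xi^B=\xi$ there,
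Eq.~(\ref{eq:XB}) gives
\begin{equation}
\label{eq:X}
X_{11}=\alpha\beta^*,\qquad 2X_{12}=|\alpha|^2+|\beta|^2 .
\end{equation}

These equations have a simple origin. At a central point the two Bose copies
of $\rho^+\rho^-$ give $J$ double poles at $\nu=\mp i\gamma$. Every other
chain gives at most simple poles there. The tensor $X$ is the coefficient of
$(\nu+i\gamma)^{-4}$ in $W$, and only the interference of the two copies
produces a pole of this order.

Call $J$ \emph{nondegenerate} if $G_2\ne0$ and $|\alpha/\beta|$ is not
constant in $z$. This holds whenever $G_2G_3\ne0$. If $G_2\ne0$ and $G_3=0$,
it can fail only when the linear function $\alpha$ vanishes at $z=\delta s$
or $z=\delta^*s$. This excludes at most two values of $G_1/G_2$, and only
$G_1=0$ when $\delta=0$. The pointlike ratios $G_1:G_2:G_3=1:2:0$ give
$\alpha=g^2G_1\kappa$ and are nondegenerate. From now on $J$ is
nondegenerate. No such condition is placed on $J'$.

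\medskip\noindent{\bf Result 1.}
{\it There is a real constant $\chi$ such that $G_i'=e^{i\chi}G_i$ for
$i=1,2,3$.}

\medskip\noindent{\it Proof.}
By Eq.~(\ref{eq:X}), the numbers $|\alpha|^2$ and $|\beta|^2$ are, in some
order,
\begin{equation}
\label{eq:roots}
X_{12}\pm\sqrt{X_{12}^2-|X_{11}|^2}\, .
\end{equation}
The same holds for $|\alpha'|^2$ and $|\beta'|^2$. Hence
$(|\beta'|^2-|\beta|^2)(|\beta'|^2-|\alpha|^2)=0$ on an interval of real
$z$. Both factors are polynomials in $z$, so one of them vanishes
identically. If the second did, $|\alpha/\beta|$ would equal the constant
$|G_2'/G_2|$. Therefore $|G_2'|=|G_2|$ and $\beta'=e^{i\chi}\beta$. The
equality $X_{11}'=X_{11}$ then gives $\alpha'=e^{i\chi}\alpha$. Finally,
$\kappa-\delta\zeta$ and $\zeta^2$ are linearly independent, so
Eq.~(\ref{eq:ab}) gives the claim for $G_1$ and $G_3$. \hfill$\square$

\medskip
The proof is constructive. The branch of Eq.~(\ref{eq:roots}) proportional
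to $|\zeta|^2$ gives $|G_2|$, and then $\alpha=X_{11}/\beta^*$. When the
pion mass difference is neglected, $\delta=0$ and
\begin{equation}
X_{11}=c_1z+c_3z^3,\qquad 2X_{12}=c_0+c_2z^2+c_4z^4 .
\end{equation}
Comparison with Eqs.~(\ref{eq:ab}) and (\ref{eq:X}) gives
\begin{equation}
\label{eq:FF}
|g^2G_2|^2=4\,\frac{|c_1|^2+|c_3|^2}{c_0+c_4},\qquad
\frac{G_1}{G_2}=-\frac{2c_1}{\kappa\,|g^2G_2|^2},\qquad
\frac{G_3}{G_2}=\frac{16s_\rho\,c_3}{|g^2G_2|^2}.
\end{equation}
The $c_n$ contain seven real numbers and the form factors five. This leaves
two relations with which data can test the assumptions:
\begin{equation}
c_4|c_1|^2=c_0|c_3|^2,\qquad
c_2=\frac{|g^2G_2|^2}{4}+\frac{8\,{\rm Re}(c_1c_3^*)}{|g^2G_2|^2}.
\end{equation}

The ratios in Eq.~(\ref{eq:FF}) are complex, so the signs of the relative
phases are found without a polarized beam. This is consistent with
Ref.~\cite{AGT}, whose on-shell treatment does not contain the interference
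between the two Bose copies.

\subsection{Obtaining the $\rho^+\rho^-$ Amplitudes from Angular Moments}

At a central point $U=(\nu^2+\gamma^2)^4\,W$. Choose $0<\ell\le L$, put
$\nu=-\ell\cos\phi$, and expand $U=\sum_{n\ge0}u_n\cos n\phi$. The $u_n$ are
moments of physical data. For $\ell=L$, the variable $\phi$ is the angle
between the two planes. The point $\nu=-i\gamma$ is $\phi=\pi/2-i\tau$,
where $\sinh\tau=\gamma/\ell$.

Suppose that $\mathcal D$ contains the ellipse $|{\rm Im}\,\phi|<\tau_1$ for
some $\tau_1>\tau$, and that the components of $U$ are bounded by $H$ there.
Shifting the contour of the Fourier integral gives
$|u_n|\le2He^{-n\tau_1}$ for each component. Hence the series
\begin{equation}
\label{eq:moments}
X=\frac{1}{32\gamma^4}\sum_{n\ge0}u_n
\bigl[i^ne^{n\tau}+(-i)^ne^{-n\tau}\bigr]
\end{equation}
converges geometrically. Equations~(\ref{eq:FF}) and (\ref{eq:moments})
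express the form factors directly through the cross section.

Now let $U$ be measured on the real interval with uniform error
$\epsilon<H$. Each moment then has error at most $2\epsilon$. Truncate the
series at $N=\lfloor\ln(H/\epsilon)/\tau_1\rfloor$. The error $\Delta X$ of
each component satisfies
\begin{align}
\label{eq:error}
16\gamma^4|\Delta X|
&\le2\epsilon\sum_{n\le N}e^{n\tau}+2H\sum_{n>N}e^{-n(\tau_1-\tau)}
\nonumber\\
&\le\Bigl[\frac{2}{1-e^{-\tau}}+\frac{2}{1-e^{-(\tau_1-\tau)}}\Bigr]
H^{\tau/\tau_1}\,\epsilon^{\,1-\tau/\tau_1}.
\end{align}
This is the standard estimate for polynomial extrapolation~\cite{Cutkosky,DT}.
The $c_n$ depend linearly on the values of $X$ at three distinct values of
$z^2$, and Eq.~(\ref{eq:FF}) is smooth at a nondegenerate current. Its
output therefore has an error of the same order in $\epsilon$. The
extrapolation is short. At $\sqrt s=2$~GeV and $|\mathbf k|=|\mathbf l|$, one
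has $L\approx0.42$~GeV$^2$ and $\gamma/L\approx0.26$.

\subsection{The $e^+e^-\to\rho\pi\pi$ Mode}

\noindent{\bf Result 2.}
{\it With the constant $\chi$ of Result~1, $b_0'=e^{i\chi}b_0$ and
$b_{ij}'=e^{i\chi}b_{ij}$ throughout $\mathcal U$.}

\medskip\noindent{\it Proof.}
On the Bose crossing, at $\nu=\nu_1$,
\begin{align}
2\,p_4\cdot r_+&=(1-\delta)(s_\rho^*-m_c^2-m_0^2)
-(1+\delta)(s_{34}-2m_0^2),\label{eq:p4r}\\
p_2\cdot r_+&=\sqrt s\,\bigl[E_1-E_3-\delta(E_1+E_3)\bigr]-p_4\cdot r_+ .
\label{eq:p2r}
\end{align}
Here $s_{34}=(q-p_2)^2+m_c^2+2m_0^2-2M^2$ depends only on $E_2$. At a central
point $b_0=-g^2G_2\zeta/2$. Each of the quantities $b_0$, $p_4\cdot r_+$ and
$|\alpha|^2-|\beta|^2$ is thus a nonzero polynomial in $z$ along the central
line. After a small shift of $\xi_0$ along that line, none of them vanishes
at $\xi_0$. The following steps take place near this point.

First, apply Eq.~(\ref{eq:factor}) to Eq.~(\ref{eq:XB}). At each point of
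the Bose crossing, $V'$ is parallel either to $V$ or to $S=[BV(\xi^B)]^*$.
At $\xi_0$, Result~1 gives $V'=e^{i\chi}(\alpha,\beta,0)$, while
$S=(\beta^*,\alpha^*,0)$. These are not parallel, because
$|\alpha|\ne|\beta|$. By continuity they are not parallel nearby. Hence
$V'=\lambda V$ on the Bose crossing.

Second, use the form (\ref{eq:V}). Modulo $q$, one has
$r_+=-2p_3-(1-\delta)(p_2+p_4)$, so $r_+$, $p_2$ and $p_4$ are independent.
The coefficient of $r_+$ shows that $\lambda=b_0'/b_0$, which depends only
on $E_2$ and $E_4$. The coefficient of $p_i$ shows that
\begin{equation}
(b_{i2}'-\lambda b_{i2})\,p_2\cdot r_+
+(b_{i4}'-\lambda b_{i4})\,p_4\cdot r_+=0 .
\end{equation}
Vary $E_3$ at fixed $E_2$ and $E_4$. By Eqs.~(\ref{eq:p4r}) and
(\ref{eq:p2r}), $p_4\cdot r_+$ is a nonzero constant, while $p_2\cdot r_+$
changes with slope $-2\sqrt s$. Both brackets must vanish. Thus all five
functions are multiplied by the same factor $\lambda(E_2,E_4)$.

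Third, insert this factor in Eqs.~(\ref{eq:XB}) and (\ref{eq:XC}). The map
$\xi\to\xi^B$ exchanges $E_3$ with $E_4$, and $\xi\to\xi^C$ exchanges $E_1$
with $E_2$. Since $X^B$ and $X^C$ are nonzero,
\begin{equation}
\lambda(E_2,E_4)\,\lambda(E_2,E_3)^*=1,\qquad
\lambda(E_2,E_4)\,\lambda(E_1,E_4)^*=1 .
\end{equation}
In each equation the three energies vary independently. Setting $E_3=E_4$ in
the first gives $|\lambda|=1$. The first equation then says that $\lambda$
does not depend on its second argument. The second says that it does not
depend on its first. So $\lambda$ is the constant $e^{i\chi}$ near $\xi_0$.
The real-analytic functions $b'-e^{i\chi}b$ vanish on an open set, and hence
on all of $\mathcal U$. \hfill$\square$

\medskip
The residues at the other three $\rho$ poles follow from Eq.~(\ref{eq:sym}).

\subsection{The $e^+e^-\to a_1\pi$ Mode}

Put $P=q-p_2$ and $\sigma=P^2$. A resonance in $\rho^+\pi^0$ is a pole of
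the five functions continued in $\sigma$. By Result~2, wherever that
continuation exists, the cross section fixes the position of the $a_1$ pole
and its residue, including the phase relative to the $G_i$. The same holds
for resonances in $\rho^+\pi^-$.

Within the model of Ref.~\cite{McGowan}, the $a_1$ line shape can be read
off at real masses. Let $v_\perp=v-P(P\cdot v)/\sigma$. Give each of the four
$a_1\pi$ matrix elements of that paper an unknown real-analytic coefficient
$F_k(\sigma)$, in place of a coupling times a Breit-Wigner formula. At
$s_{13}=s_\rho$ one has $s_{24}-s_\rho=-x$ and $P\cdot r_+=p_4\cdot r_+$.
With numerical factors absorbed in the $F_k$, their contribution to $V$ is
\begin{equation}
-x\Bigl\{F_1\,r_{+\perp}+F_2\,p_{4\perp}(p_4\cdot r_+)
+p_2\bigl[F_3\,q\cdot r_{+\perp}
+F_4\,(q\cdot p_{4\perp})(p_4\cdot r_+)\bigr]\Bigr\}.
\end{equation}
The $\omega\pi$ amplitude of that model has no $\rho$ pole, and its three
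$\rho^+\rho^-$ couplings are known from Result~1. Let $\hat b$ denote the
five functions after the $\rho^+\rho^-$ terms are subtracted. Using $P=-p_2$
modulo $q$ and comparing with Eq.~(\ref{eq:V}), one finds for $x\ne0$
\begin{align}
\label{eq:a1}
&F_1=-\hat b_0/x,\qquad F_2=-\hat b_{44}/x,\qquad F_3=-\hat b_{22}/x,
\nonumber\\
&(q\cdot p_{4\perp})\,F_4=-\frac{\hat b_{24}}{x}
-\frac{F_1+(P\cdot p_4)F_2+(\sigma-q\cdot P)F_3}{\sigma}.
\end{align}
The factor $q\cdot p_{4\perp}$ cannot vanish, because $q\cdot P>0$ and
$P\cdot p_4=(\sigma+m_0^2-s_\rho)/2$ is not real. All four line shapes are
thus determined in modulus and phase. The model also makes predictions that
can be checked: $\hat b_{42}=0$, and the $F_k$ obtained from
Eq.~(\ref{eq:a1}) do not depend on $E_4$.

\subsection{The $e^+e^-\to\omega\pi^0$ Mode}

Terms without a charged $\rho$ pole are not fixed by (A1)--(A3). For any
real $c$, multiply $J$ by $\exp(ic\,\Pi\Pi^\sharp)$. This factor is
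symmetric under both exchanges and entire in $\nu$. It has modulus one in
the physical region and equals one at the four poles. It preserves the
assumptions and the cross section, but it changes $J$. A cut-off on angular
momentum removes this freedom.

\medskip\noindent{\bf Result 3.}
{\it Let $\mathcal B$ be a connected open set of physical base points that
contains $\xi_0$. Suppose that $K$ and $K'$ are polynomials in $\nu$ whose
coefficients are real-analytic on $\mathcal B$, and that $K$ has degree at
most seven. The degree of $K'$ is arbitrary. Then $J'=e^{i\chi}J$ on
$\mathcal B$.}

\medskip\noindent{\it Proof.}
Take $\xi_0$ as in the proof of Result~2, and fix $\xi$ near it. Apply
Eq.~(\ref{eq:factor}) to $K'\odot K'^\sharp=K\odot K^\sharp$ over the field
of rational functions of $\nu$. The vector $K'$ cannot be a multiple of
$K^\sharp$. Indeed, their values at $\nu_1$ are nonzero multiples of $V'$
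and $S$ when $\xi=\xi_0$, and so remain independent nearby. Hence
$K'=\lambda K$ with $\lambda$ rational and $\lambda\lambda^\sharp=1$.

Write $\lambda=R_1/R_2$ in lowest terms. Since $K'$ is a polynomial, $R_2$
divides every component of $K$, so its degree is at most seven. Since
$|\lambda|=1$ on the real axis, $R_1$ has the same degree. At the four
$\rho$ poles $K'=e^{i\chi}K\ne0$, by Result~2 and Eq.~(\ref{eq:sym}). So
$\lambda=e^{i\chi}$ at these points. The relation $\lambda\lambda^\sharp=1$
gives the same value at their four complex conjugates. By
Eq.~(\ref{eq:sij}), the eight points are distinct for a dense set of $\xi$.
The polynomial $R_1-e^{i\chi}R_2$ then has eight zeros and must vanish. Thus
$K'=e^{i\chi}K$ near $\xi_0$, and by analyticity on $\mathcal B$.
\hfill$\square$

\medskip
In particular, this class has no ambiguities from conjugating zeros, of the
kind found by Barrelet in two-body scattering~\cite{Barrelet}.

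Result~3 applies to Ref.~\cite{McGowan} when the $\rho$ propagator is
$(-g^{\mu\nu}+p^\mu p^\nu/s_\rho)/(p^2-s_\rho)$. Every scalar product of
momenta is at most linear in $\nu$, and products with $q$ are constant. The
$\rho^+\rho^-$ and $a_1\pi$ numerators have degree at most two. They are
multiplied by two and three factors of $\Pi$, respectively. The $\omega\pi$
numerator is a determinant with rows $p_i^\mu$, $q\cdot p_i$ and
$p_4\cdot p_i$ for $i=1,2,3$, so it has degree one. It is multiplied by all
four factors. Hence $K$ has degree at most five, whatever the $a_1$ and
$\omega$ line shapes. The whole current is determined, and subtracting the
terms already found leaves the $\omega\pi$ amplitude. For these currents the
series (\ref{eq:moments}) ends at $n=10$.

\section{Conclusion}

Under (A1)--(A3) and the nondegeneracy condition, the unpolarized cross
section for $e^+e^-\to\pi^+\pi^-\pi^0\pi^0$ determines the amplitude for
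$\gamma^*\to\rho^\pm\pi^\mp\pi^0$ up to a constant phase. The $\rho$ form
factors follow from Eqs.~(\ref{eq:ab}), (\ref{eq:X}) and (\ref{eq:moments})
with no model of the competing processes.

The crossing of bands is essential. If a current had poles only in $s_{13}$
and $s_{24}$, and no Bose symmetry, it could be multiplied by
$\exp[ic(s_{13}+s_{24})]$. This would preserve the cross section and the
forms (\ref{eq:V}) and (\ref{eq:T}), but multiply every $|G_i|$ by
$e^{2c\gamma}$. Analyticity alone does not fix the size of the form factors.

The two masses were kept distinct, so Results~1 and~2 apply unchanged to the
$K^{*\pm}$ in $e^+e^-\to K^+K^-\pi^0\pi^0$, a reaction recently studied for
its sensitivity to the $K^*$ magnetic moment~\cite{JRT}. They also extend
beyond the window (\ref{eq:window}) under a stronger form of (A2). It is
enough that $K$ be holomorphic in all five invariants on a connected domain
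that is symmetric under conjugation and both exchanges, and that contains an
open piece of the physical region and a point $(0,0,z,M^2,-i\gamma)$ with
real $z$. The identity theorem then fixes $X^B$ and $X^C$, which are the only
data used in the two proofs.

The form factors obtained are those at the timelike value of $s$. Static
moments require a further continuation in $s$. No data were analyzed here,
and the number of events needed to reach a given $\epsilon$ in
Eq.~(\ref{eq:error}), with binning, resolution and radiative corrections,
has not been estimated.

\begin{table}[tbh]
\caption{Quantities fixed by the unpolarized cross section, up to one common
phase, for a nondegenerate current.}
\label{tab:results}
\begin{ruledtabular}
\begin{tabular}{lll}
Mode & Quantity & Assumptions\\ \hline
$\rho^+\rho^-$ & $G_1,G_2,G_3$ & (A1)--(A3)\\
$\rho^\pm\pi^\mp\pi^0$ & five functions of two masses & (A1)--(A3)\\
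$a_1\pi$ & four complex line shapes & also the chains of
Ref.~\cite{McGowan}\\
all, including $\omega\pi^0$ & the current $J$ & also those of Result 3\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
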